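\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\unitcircle}{{\mathbb T}^1}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{A short proof that Teplinsky's circle diffeomorphism with breaks is smoothly linearizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teplinsky constructed a piecewise linear circle homeomorphism whose four break points lie on distinct trajectories and whose invariant measure is absolutely continuous. We give a short proof of his theorem that does not use renormalization. Shrinking finitely many arcs of the circle conjugates the map to another one of the same shape, closer to a rotation, and the theorem follows by repeating this step. The proof needs weaker assumptions on the rotation number and shows that the invariant density is bounded, so the linearizing conjugacy is Lipschitz.
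\end{abstract}

\section{Introduction}

Let $T$ be an orientation-preserving homeomorphism of the circle $\unitcircle=\R/\Z$ with irrational rotation number $\rho$. It has exactly one invariant probability measure $\mu$~\cite{KH}. When $T$ is a diffeomorphism with breaks, that is, a piecewise $C^1$ map with $\log T'$ of bounded variation, Denjoy's theorem provides a homeomorphism $\phi$ conjugating $T$ to the rotation by $\rho$~\cite[Chapter~VI]{Herman}. This $\phi$ is a distribution function of $\mu$. Thus $\phi$ is absolutely continuous exactly when $\mu$ is absolutely continuous with respect to the Lebesgue measure $\ell$.

Breaks usually make $\mu$ singular. For maps that are smooth enough between the breaks, this was proved for one break in~\cite{DK}, and for several breaks whose sizes (the ratios of the one-sided derivatives) have product different from~1 in~\cite{DMS,AM14}. For piecewise linear maps the product is always~1. Still, $\mu$ is singular if such a map has just two breaks and they lie on different trajectories~\cite{Herman}, or if $\rho$ is of bounded type and the slopes are generic~\cite{L05}.

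Teplinsky~\cite{T} showed that breaks on distinct trajectories do not force singularity. His example is piecewise linear and has four breaks. His proof computes three sequences of renormalizations and builds a set of positive measure. It then shows that $\phi$ has a positive derivative on this set by estimating several levels of dynamical partitions, and concludes by the dichotomy between singular and absolutely continuous invariant measures. We know of no other proof.

In this paper we prove the theorem, for the same maps, by one change of variables applied repeatedly. The map $T$ stretches one arc by a factor $a$ and contracts another by the same factor. We shrink the contracted arc and some of its preimages by the factor $a$, which makes the circle a little shorter. In the new coordinate $T$ has the same shape as before, but the two arcs are much smaller. The changes of variables never increase distances, and the lengths of the circles stay bounded away from zero. In the limit we get a Lipschitz linearization. The only dynamical result we quote in the proof is the uniqueness of~$\mu$.

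The example and the recurrence defining its parameters are Teplinsky's. So is the observation, made in~\cite{T} for return maps, that the stretching and the contraction partly cancel and leave a smaller copy of themselves. Moving breaks along trajectories by a piecewise linear conjugation is a known device~\cite{L04,AM15}, and taking a limit of successive conjugations is in the spirit of~\cite{AK}. A linear counterpart of the problem is the cohomological equation for step functions over a rotation~\cite{GP,CM}. In particular, Conze and Marco~\cite{CM} found nontrivial coboundaries that are differences of the indicators of two equal arcs. No result of these papers is used below.

Section~2 describes the example and states the theorem. Section~3 contains the proof and two remarks.

\section{Construction}

Fix a number $a>1$ and a sequence of integers $k_1,k_2,\dots$ such that
\begin{equation}\label{eq:k}
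k_n\ge2a\quad(n\ge1),\qquad
\sum_{n=0}^{\infty}\eps_n<\infty,\quad\text{where }\ \eps_n=\frac{2a}{k_{2n+1}k_{2n+2}k_{2n+3}}.
\end{equation}
In particular, $k_n\ge3$ and $\eps_n\le1/9$. In~\cite{T} the sequence is increasing, with $k_1\ge\max\{2a,5\}$ and $\sum k_n^{-1}<\infty$, and these assumptions imply~(\ref{eq:k}).

Let $\rho$ be the irrational number with continued fraction $[k_1,k_2,\dots]$. Its convergents $p_n/q_n$ are given by $p_{-1}=q_0=1$, $p_0=q_{-1}=0$ and
$$
p_n=k_np_{n-1}+p_{n-2},\qquad q_n=k_nq_{n-1}+q_{n-2},\qquad n\ge1.
$$
They satisfy $q_{2n}p_{2n-1}-p_{2n}q_{2n-1}=1$.

\begin{lemma}\label{lemma:sequence}
There are positive numbers $d_n$, $n\ge-1$, such that $d_{-1}=1$ and, for all $n\ge0$,
\begin{equation}\label{eq:d}
d_{2n-1}=k_{2n+1}d_{2n}+d_{2n+1}+(a-1)\delta_{2n},\qquad
d_{2n}=k_{2n+2}d_{2n+1}+d_{2n+2},
\end{equation}
where $\delta_{2n}=\sum_{s\ge0}a^sd_{2n+4s+2}$.
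\end{lemma}

\begin{proof}
The relations~(\ref{eq:d}) express each term through later ones. Given $N$, put $d_N=1$ and $d_m=0$ for $m>N$, find $d_{N-1},\dots,d_{-1}$ from~(\ref{eq:d}), and divide all terms by $d_{-1}$. The resulting sequence satisfies $0\le d_{m+1}\le d_m/(2a)$, hence $d_m\le(2a)^{-m-1}$. Take a termwise limit along a subsequence $N\to\infty$. By dominated convergence it is a nonnegative solution of~(\ref{eq:d}) with $d_{-1}=1$. If one of its terms vanished, then so would all later terms, and then by~(\ref{eq:d}) all earlier ones, including $d_{-1}$.
\end{proof}

From now on $(d_n)$ is \emph{any} sequence with the properties stated in Lemma~\ref{lemma:sequence}, for instance the one in~\cite{T}. Define $\delta_{-2}$ by the same series. Since $d_m\ge k_{m+2}d_{m+1}\ge2ad_{m+1}$, we have $d_{2n+2}<\delta_{2n}<2d_{2n+2}$ and $a\delta_{2n}<d_{2n+1}\le d_{2n}/3$. Therefore
\begin{equation}\label{eq:delta}
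\delta_{2n-2}=d_{2n}+a\delta_{2n+2},\qquad
a\delta_{2n+2}<a\delta_{2n}<d_{2n}/3,\qquad n\ge0.
\end{equation}

Teplinsky's homeomorphism $T$ is given by the continuous lift $f$ with $f(0)=d_0$, $f(x+1)=f(x)+1$ and
$$
f'(x)=\begin{cases}
a,& x\in(0,\delta_0),\\
a^{-1},& x\in(d_0+a\delta_2,\ d_0+a\delta_2+a\delta_0),\\
1&\text{on the rest of }[0,1].
\end{cases}
$$
Here and below, formulas for derivatives are understood away from the break points.

\begin{theorem}\label{theorem:main}
The rotation number of $T$ equals $\rho$, no two of its four break points belong to the same trajectory, and its invariant measure $\mu$ is absolutely continuous with respect to $\ell$. Moreover,
$$
\frac{d\mu}{d\ell}\le\prod_{n=0}^{\infty}(1-\eps_n)^{-1}<\infty.
$$
\end{theorem}

\section{Proof Of The Theorem}

\subsection{Auxiliary Maps}

We include $T$ in a sequence of maps of the same shape, acting on circles of different lengths. For $n\ge0$ put
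$$
L_n=q_{2n}d_{2n-1}+q_{2n-1}d_{2n},\qquad
\theta_n=p_{2n}d_{2n-1}+p_{2n-1}d_{2n}.
$$
The second relation in~(\ref{eq:d}) gives $L_{n+1}=q_{2n+1}d_{2n}+q_{2n}d_{2n+1}$, which equals $q_{2n}(k_{2n+1}d_{2n}+d_{2n+1})+q_{2n-1}d_{2n}$. The same holds for $\theta_{n+1}$ with $p$ in place of $q$. So the first relation in~(\ref{eq:d}) gives
\begin{equation}\label{eq:L}
L_{n+1}=L_n-(a-1)q_{2n}\delta_{2n},\qquad
\theta_{n+1}=\theta_n-(a-1)p_{2n}\delta_{2n}.
\end{equation}
From $q_{2n}p_{2n-1}-p_{2n}q_{2n-1}=1$ and~(\ref{eq:L}) we get
\begin{equation}\label{eq:return}
q_{2n}\theta_n=p_{2n}L_n+d_{2n},\qquad
q_{2n}\theta_{n+1}=p_{2n}L_{n+1}+d_{2n}.
\end{equation}

Let $W_n=[0,\delta_{2n-2}+a\delta_{2n}]$. By~(\ref{eq:delta}), its length $|W_n|$ is less than $2d_{2n}$, and hence less than $L_n$. Let $F_n:\R\to\R$ be the continuous function with $F_n(0)=\theta_n$, $F_n(x+L_n)=F_n(x)+L_n$ and
$$
F_n'(x)=\begin{cases}
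a,& x\in(0,\delta_{2n}),\\
a^{-1},& x\in(\delta_{2n-2},\ \delta_{2n-2}+a\delta_{2n}),\\
1&\text{on the rest of }[0,L_n].
\end{cases}
$$
It is a lift of a homeomorphism $T_n$ of the circle $\R/L_n\Z$, whose four break points lie in $W_n$. Since $L_0=1$ and $\theta_0=d_0$, we have $F_0=f$ and $T_0=T$. We use the same notation for a segment and for its projection to the circle.

The length $(a-1)\delta_{2n}$ gained on the first interval is lost on the second. Hence $F_n(x)=x+\theta_n$ whenever $x$ projects outside the interior of $W_n$, and
\begin{equation}\label{eq:close}
0\le F_n(x)-x-\theta_n\le(a-1)\delta_{2n}\qquad\text{for all }x\in\R.
\end{equation}

\begin{lemma}\label{lemma:tower}
The arcs $W_n+i\theta_n$, $0\le i<q_{2n}$, are pairwise disjoint in $\R/L_n\Z$, and $T_n^iW_n=W_n+i\theta_n$ for these $i$.
\end{lemma}

\begin{proof}
Let $0<j<q_{2n}$. By~(\ref{eq:return}), the number $j\theta_n$ is within $d_{2n}$ of $(jp_{2n}/q_{2n})L_n$, and $jp_{2n}/q_{2n}$ is not an integer. So the distance from $j\theta_n$ to $L_n\Z$ is at least
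$$
L_n/q_{2n}-d_{2n}\ge d_{2n-1}-d_{2n}\ge2d_{2n}>|W_n|.
$$
This proves the first claim. The second follows because $T_n$ maps $W_n$ onto $W_n+\theta_n$ and is the translation by $\theta_n$ outside $W_n$.
\end{proof}

\subsection{Conjugation}

\begin{proposition}\label{prop:step}
For every $n\ge0$ there is a piecewise linear homeomorphism $h_n$ of $\R$, with slopes $1$ and $a^{-1}$, such that
$$
h_n(0)=0,\qquad h_n(x+L_n)=h_n(x)+L_{n+1},\qquad h_n\circ F_n=F_{n+1}\circ h_n.
$$
Moreover, there is a bijection $b\mapsto b^*$ from the break points of $T_n$ to those of $T_{n+1}$ such that, on $\R/L_{n+1}\Z$, the point $h_n(b)$ is either $b^*$ or $T_{n+1}^{q_{2n}}b^*$.
\end{proposition}

\begin{proof}
Write $F,L,\theta,W$ for $F_n,L_n,\theta_n,W_n$, and put
$$
p=p_{2n},\quad q=q_{2n},\quad d=d_{2n},\quad \delta=\delta_{2n},\quad \gamma=\delta_{2n+2},\quad v=\delta_{2n-2}.
$$
By~(\ref{eq:delta}), we have $v=d+a\gamma$ and $0<\gamma<\delta<\delta+a\gamma<v$. The break points of $T_n$ are $0,\delta,v,v+a\delta$, and those of $T_{n+1}$ are $0,\gamma,\delta,\delta+a\gamma$.

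Consider the segments $K_0=[\gamma,\delta+a\gamma]$ and $K_i=F^i(K_0)$. We have $F(x)=ax+\theta$ on $[0,\delta]$ and $F(x)=x+(a-1)\delta+\theta$ on $[\delta,v]$, so $K_1=[a\gamma,a\gamma+a\delta]+\theta\subset W+\theta$. By Lemma~\ref{lemma:tower}, the next $q-1$ iterates are translations:
$$
K_i=[a\gamma,a\gamma+a\delta]+i\theta,\qquad 1\le i\le q.
$$
Since $q\theta=pL+d$, the last segment projects to $[v,v+a\delta]$, which is exactly the arc contracted by $T_n$. By the same lemma, the arcs $K_1,\dots,K_q$ are pairwise disjoint on the circle, and only $K_q$ meets $W$.

Denote by $\one_A$ the indicator of $A+L\Z$. Put $\chi=\one_{K_1}+\dots+\one_{K_q}$, and define
$$
h(x)=h_n(x)=\int_0^xa^{-\chi(t)}\,dt.
$$
This map shrinks each of the $q$ arcs from length $a\delta$ to length $\delta$. Hence $h(x+L)=h(x)+L_{n+1}$ by~(\ref{eq:L}). Also, $h$ is the identity on $[0,v]$.

Let $G=h\circ F\circ h^{-1}$. We have $\log_aF'=\one_{[0,\delta]}-\one_{K_q}$, and the difference $\chi-\chi\circ F$ telescopes to $\one_{K_q}-\one_{K_0}$. By the chain rule,
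$$
\log_a(G'\circ h)=\log_aF'+\chi-\chi\circ F
=\one_{[0,\delta]}-\one_{K_0}
=\one_{[0,\gamma]}-\one_{[\delta,\delta+a\gamma]}.
$$
As $h$ is the identity on $W_{n+1}=[0,\delta+a\gamma]$, this says that $G'=F_{n+1}'$. Thus $G=F_{n+1}+c$ for some constant $c$.

To find $c$, follow the trajectory of $0$. By Lemma~\ref{lemma:tower}, the points $F^i(0)$, $0\le i<q$, project outside the interior of $W$. So $F^q(0)=q\theta$, and the points $G^i(0)=h(F^i(0))$, $0\le i<q$, project outside the interior of $W_{n+1}\subset h(W)$. Therefore $G$ moves each of them by $\theta_{n+1}+c$, and~(\ref{eq:return}) gives
$$
q(\theta_{n+1}+c)=G^q(0)=h(q\theta)=h(pL+d)=pL_{n+1}+d=q\theta_{n+1}.
$$
Hence $c=0$.

Finally, $h$ fixes $0$, $\delta$ and the endpoints $\gamma$, $\delta+a\gamma$ of $K_0$, and $T_n^q$ takes these endpoints to $v$, $v+a\delta$. So we may put $0^*=0$, $\delta^*=\delta$, $v^*=\gamma$ and $(v+a\delta)^*=\delta+a\gamma$.
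\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
1. \emph{Rotation number and invariant measure.} The lengths $L_n$ decrease. By~(\ref{eq:L}) and the inequality $L_n\ge q_{2n}d_{2n-1}$,
$$
1-\frac{L_{n+1}}{L_n}\le\frac{(a-1)\delta_{2n}}{d_{2n-1}}\le\frac{2ad_{2n+2}}{d_{2n-1}}\le\eps_n.
$$
Hence $L_\infty=\lim L_n\ge\prod_{n\ge0}(1-\eps_n)>0$. By~(\ref{eq:return}), $\theta_n\to\rho L_\infty$.

Put $\Phi_n=h_{n-1}\circ\dots\circ h_0$. Then $\Phi_n(x+1)=\Phi_n(x)+L_n$ and $\Phi_n\circ f=F_n\circ\Phi_n$, so~(\ref{eq:close}) gives
\begin{equation}\label{eq:almost}
0\le\Phi_n(f(x))-\Phi_n(x)-\theta_n\le(a-1)\delta_{2n}.
\end{equation}
Since $0<h_n'\le1$, the derivatives $\Phi_n'$ decrease almost everywhere to a $1$-periodic function $g$ with $0\le g\le1$. Therefore $\Phi_n(x)\to\int_0^xg(t)\,dt$. Put
$$
\phi(x)=\frac1{L_\infty}\int_0^xg(t)\,dt.
$$
Then $\phi(x+1)=\phi(x)+1$, and letting $n\to\infty$ in~(\ref{eq:almost}) yields
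$$
\phi(f(x))=\phi(x)+\rho.
$$
Thus $\phi(f^m(0))=m\rho$. As $\phi(x)-x$ is bounded, $f^m(0)/m\to\rho$, so the rotation number of $T$ is $\rho$. The probability measure $L_\infty^{-1}g\,d\ell$ gives an arc $[x,y]$ the mass $\phi(y)-\phi(x)=\phi(f(y))-\phi(f(x))$, so it is $T$-invariant. By uniqueness it is $\mu$, and its density is at most $L_\infty^{-1}$.

2. \emph{Trajectories of the break points.} Suppose that $T^mb_0=c_0$ for two different break points $b_0,c_0$ of $T$ and some $m\in\Z$. Put $b_{n+1}=b_n^*$ and $c_{n+1}=c_n^*$. By Proposition~\ref{prop:step} and induction, $b_n$ and $c_n$ are different break points of $T_n$, and $T_n^{m_n}b_n=c_n$ with
$$
|m_n|\le|m|+q_0+q_2+\dots+q_{2n-2}\le|m|+q_{2n}/8.
$$
Here we used $q_{2j+2}\ge9q_{2j}$. For large $n$ we get $0<|m_n|<q_{2n}$. But both $b_n$ and $c_n$ lie in $W_n$, so $T_n^{|m_n|}W_n$ meets $W_n$, contrary to Lemma~\ref{lemma:tower}.
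\end{proof}

\begin{remark}
The function $\phi$ is a distribution function of $\mu$, so it is a lift of the linearizing conjugacy. That conjugacy is therefore Lipschitz. Its derivative equals $L_\infty^{-1}a^{-N(x)}$ almost everywhere, where $N(x)\in\{0,1,\dots,\infty\}$ is the number of steps $n$ at which $\Phi_n(x)$ falls into one of the shrunk arcs.
\end{remark}

\begin{remark}
The convergence of the series in~(\ref{eq:k}) was used only to show that $L_\infty>0$. It holds for every strictly increasing sequence, so for such sequences the assumption $\sum k_n^{-1}<\infty$ of~\cite{T} can be dropped. For example, one may take $k_n=n+\lceil2a\rceil$. Then $k_{n+1}=O(q_n^{\,\sigma})$ for every $\sigma>0$, so $\rho$ is a Roth number.
\end{remark}

\end{document}
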